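\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cubic peakon equations over the normed division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second four component cubic peakon (4CH) system of Popowicz is extended to $4n$ components and to an octonionic equation with a Lax pair in $E_6$. All these systems, the original one included, are shown to be bi-Hamiltonian and to have infinitely many local conservation laws in involution. A converse is proved for any number of components: among the dispersive vector Novikov equations, only those on $\R^n$, $\C^n$, $\HH^n$ and $\OO$ have nondegenerate conservation laws of arbitrarily high order. Infinitely many conservation laws are also obtained for the first 4CH system.
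\end{abstract}

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH} showed that an integrable equation can have solitons with a corner, the peakons. One of its cubic relatives is the Novikov equation \cite{Nov}
\begin{equation}\label{nov}
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},
\end{equation}
whose $3\times3$ Lax pair and bi-Hamiltonian structure were found by Hone and Wang \cite{HW}. Geng and Xue \cite{GX} gave a two-component version, which is again bi-Hamiltonian \cite{LL}, and Li, Li and Chen \cite{LLC} gave a bi-Hamiltonian version with $2n$ components. Other extensions appear in \cite{LLP,P14}.

From a matrix form of the spectral problem of \cite{LLP}, Popowicz \cite{P} derived two systems for $u\in\R^4$. The first 4CH system,
\begin{equation}\label{first}
m_t=-4\big[(|u|^2-|u_x|^2)m\big]_x+8(m\cdot u_x)u-8(m\cdot u)u_x,
\end{equation}
is a vector modified CH equation of the kind obtained from curve flows by Qu, Song and Yao \cite{QSY}. The second one is
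\begin{equation}\label{second}
m_{i,t}=-(\Gamma m_i)_x-\tfrac12\Gamma_xm_i+3\sum_km_k(u_iu_{k,x}-u_{i,x}u_k)-\sum_{j,k,s}\epsilon_{ijks}u_jm_ku_{s,x},
\end{equation}
where $\Gamma=|u|^2$. For each system he found a Lax pair and one Hamiltonian operator, and he raised the question of infinitely many conservation laws.

Integrable CH type systems have been classified in some two-component families, by Hone, Novikov and Wang \cite{HNW} and by Hone, Novikov and Szmigielski \cite{HNS}. Chang and Szmigielski \cite{CS} point out that peakon equations, unlike soliton equations \cite{DS,Svi}, lack an algebraic classification.

In this paper we consider all equations of the shape (\ref{second}),
\begin{equation}\label{gen}
m_t=-(\Gamma m)_x-\tfrac12\Gamma_xm+R(u,u_x)m,\qquad m=u-u_{xx},\quad \Gamma=|u|^2,\quad u\in\R^N,
\end{equation}
where $R(a,b)=-R(b,a)$ is an arbitrary bilinear map with values in $so(N)$. We call them \emph{vector Novikov equations}. On every line through the origin they reduce to (\ref{nov}), so they inherit its peakons.

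For a unit vector $\nu$ put $R_\nu w=R(w,\nu)\nu$. The linearization of (\ref{gen}) at the constant solution $u=\nu$ is
\[
(\partial_t+\partial_x)(w-w_{xx})=-3(\nu\cdot w_x)\nu-R_\nu w_x .
\]
The equation is called \emph{dispersive} if $R_\nu$ is invertible on $\nu^\perp$ for some $\nu$, so that no linear wave is merely transported.

A \emph{local conserved density} is a smooth function $r$ of $m\neq0$ and finitely many of its $x$-derivatives such that $r_t$ is the $x$-derivative of a function of $u,u_x,u_{xx},\dots$. Its \emph{Hessian} is the Fr\'echet derivative of $\delta r/\delta m$, and its \emph{order} is the order of this differential operator. The density is \emph{nondegenerate} if the leading coefficient of the Hessian is an invertible matrix. Conditions of this kind are needed to exclude examples such as $R=0$, where $m/|m|$ is transported and produces conserved densities of unbounded order.

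Let $\A$ be one of the algebras $\R,\C,\HH,\OO$, and let $n\geq1$, with $n=1$ for the octonions. On $\A^n$ put $\hp ab=\sum a_i\bar b_i$, $a\cdot b=\operatorname{Re}\hp ab$, $\im\hp ab=\hp ab-a\cdot b$, and
\begin{equation}\label{rho}
\rho(a,b)w=(\im\hp ab)\,w+\hp wb\,a-\hp wa\,b .
\end{equation}

\begin{theorem}\label{T1}
Equation (\ref{gen}) with $R=\rho$ has a Lax pair in $sl(n+2,\A)$ and is bi-Hamiltonian. It has nondegenerate local conserved densities of orders $2,8,14,\dots$, which are in involution for both Hamiltonian structures.
\end{theorem}

\begin{theorem}\label{T2}
A dispersive equation (\ref{gen}) has nondegenerate local conserved densities of arbitrarily high order if and only if an isometry of $\R^N$ onto $\R^n$, $\C^n$, $\HH^n$ or $\OO$ takes $R$ to $\rho$.
\end{theorem}

The equations on $\R^n$ and $\C^n$ are reductions of the system of \cite{LLC}, and the equation on $\HH$ is (\ref{second}). The Lax pair for $\HH^n$ is a rectangular version of the one in \cite{P}. To our knowledge the octonionic equation, the second Hamiltonian structure and the conservation laws over $\HH$ and $\OO$, and Theorem~\ref{T2} are new.

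Section 2 constructs the Lax pair. Section 3 completes the proof of Theorem~\ref{T1} and treats the system (\ref{first}). Theorem~\ref{T2} is proved in section 4. The Jacobi identity is checked in appendix A, and appendix B contains a computation needed for the classification.

\section{Peakon equation over a division algebra.}

Let $\g=sl(n+2,\A)$, regarded as a real simple Lie algebra, and divide the matrices into blocks of sizes $1,n,1$. For $a\in\A^n$ and $q\in\A$ we have the rows $E_{12}(a),E_{32}(a)$, the columns $E_{21}(\bar a),E_{23}(\bar a)$ and the corners $E_{13}(q),E_{31}(q)$.

For the octonions, $sl(3,\OO)$ is the real form $E_{6(-26)}$. It is generated by the maps $Z\mapsto AZ+ZA^\dagger$ of hermitian $3\times3$ matrices with $A$ traceless \cite{Baez}. The usual relations
\[
[E_{ij}(a),E_{jk}(b)]=E_{ik}(ab)\quad(i\neq k),\qquad [E_{ij}(a),E_{kl}(b)]=0\quad(j\neq k,\ i\neq l)
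\]
remain valid, and we compute only with them and the Jacobi identity.

Put $e=E_{13}(1)$, $f=E_{31}(1)$, $h=[e,f]$. For imaginary $q$ put $e(q)=E_{13}(q)$, $f(q)=E_{31}(q)$, $h(q)=[e(q),f]$. Under the $sl(2)$ spanned by $e,h,f$ these transform as $e,f,h$ do. Let
\begin{align*}
\xi_+(a)&=E_{12}(a)+E_{23}(\bar a),& \xi_-(a)&=E_{32}(a)-E_{21}(\bar a),\\
\eta_+(a)&=E_{12}(a)-E_{23}(\bar a),& \eta_-(a)&=E_{32}(a)+E_{21}(\bar a),
\end{align*}
and $K=\operatorname{diag}(n,-2,\dots,-2,n)/(n+2)$. Then $[K,\xi_\pm(a)]=\eta_\pm(a)$ and
\begin{align*}
[h,\xi_\pm(a)]&=\pm\xi_\pm(a),&[e,\xi_-(a)]&=\xi_+(a),&[f,\xi_+(a)]&=\xi_-(a),\\
[h(q),\xi_\pm(a)]&=\pm\eta_\pm(qa),&[e(q),\xi_-(a)]&=\eta_+(qa),&[f(q),\xi_+(a)]&=\eta_-(qa),
\end{align*}
and the same relations hold with $\xi$ and $\eta$ interchanged. We also need
\begin{equation}\label{table}
\begin{aligned}
{}[\xi_+(a),\eta_+(b)]&=-2(a\cdot b)e,&\quad[\xi_+(a),\eta_-(b)]&=(a\cdot b)h+\rho(a,b),\\
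[\xi_+(a),\xi_+(b)]&=2e(\im\hp ab),&[\xi_+(a),\xi_-(b)]&=-h(\im\hp ab)-\sigma(a,b).
\end{aligned}
\end{equation}
Here $\rho(a,b)$ and $\sigma(a,b)$ denote elements of $\g$ that commute with $e,h,f$ and act by $[\rho,\xi_\pm(w)]=\xi_\pm(\rho w)$ and $[\sigma,\xi_\pm(w)]=\eta_\pm(\sigma w)$, and likewise with $\xi$ and $\eta$ interchanged. The operator $\rho(a,b)$ is (\ref{rho}), and
\[
\sigma(a,b)w=(a\cdot b)w+\hp wb\,a+\hp wa\,b .
\]

The left column of (\ref{table}) is immediate. Take the right column as the definition of the elements $\rho,\sigma$. They have weight zero and, by the left column, commute with $e$, so they commute with $f$. To find their action let $H=[E_{12}(a),E_{21}(\bar b)]$ and $H'=[E_{23}(\bar a),E_{32}(b)]$. The commutators in the right column are $H+H'$ and $H'-H$. With $w'=\hp abw+\hp wba$ and $w''=\hp wab$ one has
\begin{align*}
[H,E_{12}(w)]&=E_{12}(w'),&[H',E_{12}(w)]&=-E_{12}(w''),\\
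[H,E_{23}(\bar w)]&=-E_{23}(\overline{w''}),&[H',E_{23}(\bar w)]&=E_{23}(\overline{w'}).
\end{align*}
For $\OO$ the first formula follows from $E_{12}(w)=[E_{13}(w),E_{32}(1)]$ and the identity $a(\bar bw)+w(\bar ba)=(a\bar b)w+(w\bar b)a$. The last one is similar, and the other two follow directly from the Jacobi identity. This proves (\ref{table}).

Let $\g_1$ be spanned by the $\xi_\pm$ and $\g_3$ by the $\eta_\pm$. Since $\g$ is simple, the centralizer of $K$ acts faithfully on $\g_1+\g_3$ and is spanned by commutators of elements of this space. All these commutators are obtained from (\ref{table}) by applying $\ad f$ and $\ad K$. Hence $\g=\g_0\oplus\g_1\oplus\g_2\oplus\g_3$ is $\mathbb Z_4$-graded, with $\g_0$ spanned by $e,h,f,\rho(a,b)$ and $\g_2$ by $e(q),h(q),f(q),\sigma(a,b)$. We normalize the Killing form by $(e,f)=\frac12$, so that $(\xi_+(a),\eta_-(b))=a\cdot b$.

The Lax pair is
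\begin{equation}\label{lax}
\begin{aligned}
U&=e+f+\lambda\xi_+(m),\\
V&=\lambda^{-2}K+\lambda^{-1}\big(\eta_-(u)+\eta_+(u_x)\big)+V_0-\lambda\Gamma\xi_+(m),\\
V_0&=|u_x|^2e-(u\cdot u_x)h-\Gamma f+\rho(u,u_x).
\end{aligned}
\end{equation}
Indeed, let $D=\partial-\ad(e+f)$. In $U_t=V_x-[U,V]$ the terms with $\lambda^{-2},\lambda^{-1},\lambda^0$ cancel, because $DK=0$ and
\begin{gather*}
D\big(\eta_-(u)+\eta_+(u_x)\big)=-\eta_+(m)=[\xi_+(m),K],\\
DV_0=(m\cdot u)h+\rho(m,u)-2(m\cdot u_x)e=[\xi_+(m),\eta_-(u)+\eta_+(u_x)].
\end{gather*}
What remains is $\xi_+(m_t)=-D(\Gamma\xi_+(m))+[V_0,\xi_+(m)]$, which is (\ref{gen}) with $R=\rho$.

For $n=1$ formula (\ref{rho}) can be written as
\[
\rho(a,b)w=3(b\cdot w)a-3(a\cdot w)b-\tfrac12\big((w\bar a)b-(b\bar a)w\big).
\]
The last term is the triple cross product. For $\HH$, suitably oriented, we recover (\ref{second}). \emph{The octonionic equation is (\ref{second}) with eight components and with the Cayley four-form, defined by this triple product, in place of $\epsilon$.}

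\section{Hamiltonian structures and conservation laws.}

\subsection{Two Hamiltonian operators.}

Let $\nabla=\partial-\ad U$. We write an element $X=X_0+X_1+X_2+X_3$ of $\g$ as
\begin{align*}
X_0&=\phi f+\phi_1h+\phi_2e+\kappa,& X_1&=\xi_-(w)+\xi_+(w_1),\\
X_2&=f(q)+h(q_1)+e(q_2)+s,& X_3&=\eta_-(\gamma)+\eta_+(\gamma_1),
\end{align*}
where $\kappa$ and $s$ lie in the spans of the $\rho(a,b)$ and of the $\sigma(a,b)$. Note that $(X,\xi_+(v))=\gamma\cdot v$. By (\ref{table}), the equation $\nabla X=\xi_+(v)$ is equivalent to
\begin{gather*}
\phi_1=\tfrac12\phi_x,\qquad \phi_2=\phi-\tfrac12\phi_{xx}+\lambda m\cdot\gamma,\qquad w_1=w_x+\lambda\phi m,\\
q_1=\tfrac12q_x,\qquad q_2=q-\tfrac12q_{xx}-\lambda\im\hp mw,\qquad\gamma_1=\gamma_x+\lambda qm
\end{gather*}
together with
\begin{equation}\label{comp}
\begin{gathered}
(\partial^3-4\partial)\phi=2\lambda(3m\cdot\gamma_x+m_x\cdot\gamma),\qquad\kappa_x=\lambda\rho(m,\gamma),\\
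(\partial^3-4\partial)q=-2\lambda\im\big(3\hp m{w_x}+\hp{m_x}w\big),\qquad s_x=-\lambda\sigma(m,w),\\
v+(1-\partial^2)w=\lambda\big(\tfrac32\phi_xm+\phi m_x+\kappa m\big),\\
(1-\partial^2)\gamma=\lambda\big(\tfrac32q_xm+qm_x+sm\big).
\end{gathered}
\end{equation}
Define the pseudodifferential operators
\begin{align*}
{\cal L}\gamma&=(3m\partial+2m_x)(\partial^3-4\partial)^{-1}(3m\cdot\gamma_x+m_x\cdot\gamma)+\big(\partial^{-1}\rho(m,\gamma)\big)m,\\
{\cal M}w&=3\tilde q_xm+2\tilde qm_x+\big(\partial^{-1}\sigma(m,w)\big)m,
\end{align*}
where $\tilde q=(\partial^3-4\partial)^{-1}\im(3\hp m{w_x}+\hp{m_x}w)$. Then (\ref{comp}) says that
\begin{equation}\label{LM}
v+(1-\partial^2)w=\lambda^2{\cal L}\gamma,\qquad(1-\partial^2)\gamma=-\lambda^2{\cal M}w .
\end{equation}

The operator $\cal M$ has order $-1$, and its leading coefficient is $w\mapsto9(\im\hp mw)m+\sigma(m,w)m$. On the three summands of
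\begin{equation}\label{split}
\A^n=\R m\oplus(\im\A)m\oplus\{w:\hp mw=0\}
\end{equation}
this coefficient equals $3|m|^2$, $-9|m|^2$ and $|m|^2$. So $\cal M$ is invertible, and (\ref{LM}) becomes
\begin{equation}\label{pencil}
v=(\lambda^2{\cal L}+\lambda^{-2}{\cal K})\gamma,\qquad{\cal K}=(1-\partial^2){\cal M}^{-1}(1-\partial^2).
\end{equation}
Appendix A shows that $\cal L$ and $\cal K$ are compatible Hamiltonian operators. In the scalar case they are, up to constant factors, the operators of \cite{HW}. For $\A^n=\HH$, $\cal L$ is the operator of \cite{P}.

Since $(\partial^3-4\partial)\Gamma=-2(3m\cdot u_x+m_x\cdot u)$ and $\rho(u,u_x)_x=\rho(m,u)$, the equation reads $m_t={\cal L}u$. This is the first equality in
\begin{equation}\label{biham}
m_t={\cal L}\frac{\delta H_0}{\delta m}={\cal K}\frac{\delta H_1}{\delta m},\qquad H_0=\frac12\int u\cdot m\,dx,\quad H_1=\frac16\int u\cdot{\cal M}(1-\partial^2)^{-1}{\cal L}u\,dx .
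\end{equation}
The second is proved in subsection 3.3.

\subsection{Local conservation laws.}

We use the dressing method of Drinfeld and Sokolov \cite{DS}. Put $\lambda=\zeta^{3/2}$ and apply the automorphism $\zeta^{-\ad h/2}$ to (\ref{lax}). Then $V$ is a Laurent polynomial in $\zeta$, and
\[
U=\zeta\Lambda+\zeta^{-1}e,\qquad\Lambda=f+\xi_+(m).
\]
Let $m\neq0$ and $X^{(0)}=|m|^{-2/3}\Lambda$. The vector $\rho(m,w)m$ equals $-3|m|^2w$ on the second summand of (\ref{split}) and $-|m|^2w$ on the third, so the elements $\rho(a,b)$ rotate $m$ in every direction. The derivative of $X^{(0)}$ along $m$ is $\frac13[h,X^{(0)}]$. Thus $X^{(0)}$ is always conjugate to a $3\times3$ cyclic permutation matrix. In particular $\Lambda$ is semisimple, and all first derivatives of $X^{(0)}$ lie in $[\g,\Lambda]$.

\emph{There is a solution $X=\sum_{j\geq0}\zeta^{-j}X^{(j)}$ of $\nabla X=0$ obtained from $X^{(0)}$ by successive automorphisms $\exp(\zeta^{-j}\ad Y_j)$, $j\geq1$.} To see this, note that for a series obtained in this way every derivative has the form $[Y,X]$, and the leading coefficient of any series $[Y,X]$ lies in $[\g,\Lambda]$. So if $\nabla X=\zeta^{1-j}W+\dots$, then $W\in[\g,\Lambda]$. The next automorphism adds $|m|^{-2/3}(\ad\Lambda)^2Y_j$ to $W$, and a unique $Y_j\in[\g,\Lambda]$ cancels $W$. By induction $Y_j$ and $X^{(j)}$ are polynomials in $m_x,m_{xx},\dots$ with at most $j$ derivatives in each term and with coefficients smooth in $m\neq0$.

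The series $X_t-[V,X]$ is annihilated by $\nabla$, so its leading coefficient commutes with $\Lambda$. This coefficient also lies in $[\g,\Lambda]$. Hence $X_t=[V,X]$, and the zero curvature equation gives
\[
(X,U_\zeta)_t=(X,V_\zeta)_x .
\]
Thus the coefficients $r_j$ of $(X,U_\zeta)=\sum\zeta^{-j}r_j$ are local conserved densities.

For a variation of $m$ write $\delta X=[Y,X]$ and $X_\zeta=[Y',X]$. Then $\nabla Y-\delta U$ and $\nabla Y'-U_\zeta$ commute with $X$, so $\partial(X,[Y,Y'])=(X_\zeta,\delta U)-(\delta X,U_\zeta)$. Therefore
\begin{equation}\label{var}
\delta\int(X,U_\zeta)\,dx=\partial_\zeta\int(X,\delta U)\,dx ,
\end{equation}
and $\delta r_j/\delta m$ is $1-j$ times the $\eta_-$ component of $X^{(j)}$.

It remains to see that these densities are nontrivial. The highest derivative $\mu=\partial^jm$ enters $X^{(j)}$ only through $[Y_j,X^{(0)}]\in[\g,\Lambda]$. By $\partial X^{(j-1)}=[\Lambda,X^{(j)}]+[e,X^{(j-2)}]$, the term containing it is $(\ad\Lambda)^{-j}dX^{(0)}(\mu)$. By homogeneity we may take $|m|=1$, and then $dX^{(0)}(\mu)=\xi_+(\mu)-\frac23(m\cdot\mu)\Lambda$. For $\mu=m$, $qm$, $w$ in the three summands of (\ref{split}), repeated application of $\ad\Lambda$ gives
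\begin{align*}
\xi_+(m)-\tfrac23\Lambda&\to\xi_-(m)\to-\sigma(m,m)\to3\eta_+(m)\\
&\to3\eta_-(m)-6e\to9h\to-27\big(\xi_+(m)-\tfrac23\Lambda\big),\\
\xi_+(qm)&\to\xi_-(qm)-2e(q)\to3h(q)-\sigma(m,qm)\to6f(q)-3\eta_+(qm)\\
&\to-9\eta_-(qm)\to-9\rho(m,qm)\to-27\xi_+(qm),\\
\xi_+(w)&\to\xi_-(w)\to-\sigma(m,w)\to\eta_+(w)\to\eta_-(w)\to\rho(m,w)\to\xi_+(w).
\end{align*}
For $j=6l+2$ write $(\ad\Lambda)^{-j}=(\ad\Lambda)^4(\ad\Lambda)^{-6(l+1)}$. The coefficient of $\partial^j$ in the Hessian of $r_j$ then has the eigenvalues
\[
\frac{3(1-j)}{(-27)^{l+1}},\qquad\frac{-9(1-j)}{(-27)^{l+1}},\qquad1-j .
\]
So $r_{6l+2}$ is nondegenerate of order $6l+2$.

Involution follows from a version of Magri's argument \cite{Mag}. Return to the gauge (\ref{lax}), take $m$ periodic, and let $X,X'$ be the above series in independent parameters $\lambda,\lambda'$. For $j\in\mathbb Z_4$ put $I_j=\int([\xi_+(m),X_{j-1}],X'_{-j})\,dx$. Since $DX_j=\lambda[\xi_+(m),X_{j-1}]$ and $D$ is skew, $\lambda I_j=\lambda'I_{j+1}$. Hence $(\lambda^4-\lambda'^4)I_j=0$ and all $I_j$ vanish. Now
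\[
DX_1=-\xi_+(w-w_{xx})+\lambda D(\phi\,\xi_+(m)),
\]
and the pairing of the last term with $X_3'$ is proportional to $\int\phi\,(\xi_+(m),[\xi_+(m),X'_2])\,dx=0$. So $I_1=0$ means that $\int\gamma'\cdot(w-w_{xx})\,dx=0$. By (\ref{LM}) with $v=0$, both ${\cal L}\gamma$ and ${\cal K}\gamma$ are multiples of $w-w_{xx}$, the inverse operators being evaluated by the local components of $X$. Thus all the $\int r_j\,dx$ are in involution for both structures.

\subsection{The second Hamiltonian.}

Let $m$ be a Schwartz function on the line. We repeat the dressing at $\lambda=0$, starting from $K$ and using automorphisms $\exp(\lambda^j\ad Y_j)$ with $Y_j\in\g_j$. The leading coefficient $W$ of $\nabla X$ now lies in $[\g,K]=\g_1+\g_3$, and we have to solve $D[Y_j,K]=-W$. This is possible in Schwartz functions, since $\ad(e+f)$ has the eigenvalues $\pm1$ on $\g_1+\g_3$.

In the resulting solution of $\nabla X=0$, the coefficient of $\lambda^j$ lies in $\g_{j+2}$ and has degree $j$ in $m$. Thus $\gamma=\lambda u+\lambda^5\gamma^{(5)}+\dots$ and $w=\lambda^3w^{(3)}+\dots$, and (\ref{LM}) gives
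\[
(1-\partial^2)w^{(3)}={\cal L}u=m_t,\qquad(1-\partial^2)\gamma^{(5)}=-{\cal M}w^{(3)},
\]
where all the primitives decay at infinity. In other words $m_t=-{\cal K}\gamma^{(5)}$. Formula (\ref{var}), with $\lambda$ in place of $\zeta$, shows that $\gamma^{(5)}$ is a gradient. Being of degree five, it is the gradient of $\frac16\int m\cdot\gamma^{(5)}dx=-H_1$. This proves (\ref{biham}) and Theorem~\ref{T1}.

\subsection{The first 4CH equation.}

The Lax pair of (\ref{first}) given in \cite{P} has $U=e+f+\lambda\Lambda(m)\in sl(3,\HH)$, where now $\Lambda(m)=\xi_+(m)+\eta_-(m)$. The matrices $X^{(0)}=\Lambda(m)/|m|$ are hermitian and are conjugate to each other by $\operatorname{diag}(1,g,1)$, $|g|=1$. So the construction of subsection 3.2 applies with $\zeta=\lambda$ and gives local conserved densities $r_j$.

For $|m|=1$ and $0\neq\mu\perp m$, the coefficient of $\partial^j$ in the Hessian of $r_j$ takes on $\mu$ the value
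\[
(1-j)\big(\Lambda(\mu),(\ad\Lambda(m))^{-j}\Lambda(\mu)\big).
\]
The operator $(\ad\Lambda(m))^2$ is positive definite on the hermitian part of $[\g,\Lambda(m)]$, so this value is nonzero for even $j\geq2$. Hence (\ref{first}) has local conserved densities of orders $2,4,6,\dots$.

\section{Classification.}

The eigenvalues of $\rho_\nu$ on $\nu^\perp$ belong to $\{3,1\}$, so the equations of Theorem~\ref{T1} are dispersive. We prove the converse part of Theorem~\ref{T2}. The case $N=1$ is trivial. Let $N\geq2$, and assume that (\ref{gen}) is dispersive and has nondegenerate conserved densities of arbitrarily high order.

\subsection{The symmetry group.}

We begin as in the symmetry approach \cite{MSY,MN}. The linearization of (\ref{gen}) is $\mu_t=L\mu$, where $w=(1-\partial^2)^{-1}\mu$ and
\begin{equation}\label{lin}
\begin{aligned}
L\mu={}&-\Gamma\mu_x-\tfrac32\Gamma_x\mu+R(u,u_x)\mu\\
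&-2(u\cdot w)m_x-3(u\cdot w)_xm+R(w,u_x)m+R(u,w_x)m .
\end{aligned}
\end{equation}
If $r$ is conserved, then $m_t\cdot\delta r/\delta m$ is a total derivative and its second variation vanishes. The terms in which $m_t$ is varied twice form an operator of negative order. So the Hessian $S$ of $r$ satisfies
\begin{equation}\label{hess}
S_t+SL+L^*S=O(\partial^{-1}).
\end{equation}
Take nondegenerate Hessians $S_1,S_2$ of orders $10\leq n_1<n_2$, and put $Z=S_1^{-1}S_2=z_0\partial^d+\dots$. Then $d>0$, $z_0$ is invertible, the coefficients of $Z$ depend only on $m,m_x,\dots$, and
\begin{equation}\label{rec}
Z_t=[L,Z]+O(\partial^{d-11}).
\end{equation}
These are identities in the independent variables $u,u_x,m,m_x,m_{xx},\dots$.

\begin{lemma}\label{L1}
Let $G\subset SO(N)$ be the closure of the group generated by all $\exp R(a,b)$. Then $R$ is $G$-invariant.
\end{lemma}

\begin{proof}
Consider the terms of (\ref{hess}) that are quadratic in $(u,u_x)$. The second line of (\ref{lin}) and $R(u,u_x)_x=R(m,u)$ contribute none. The function $\Gamma$ and its derivatives contribute only multiples of $|u|^2$, $u\cdot u_x$ and $|u_x|^2$. So the part that is bilinear and antisymmetric in $u,u_x$ is
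\[
S'[Cm]+SC-CS=0,\qquad C=R(u,u_x),
\]
where the prime is the derivative in the indicated direction. This says that $S$, and hence $Z$, is $G$-equivariant.

Consequently (\ref{rec}) holds with the same $Z$ when $R$ is replaced by its transform $R^g$ under $g\in G$. Subtracting the two identities, we get for $\Delta=R^g-R$
\begin{gather*}
Z'[\Delta(u,u_x)m]=[L_\Delta,Z]+O(\partial^{d-11}),\\
L_\Delta\mu=\Delta(u,u_x)\mu+\Delta(w,u_x)m+\Delta(u,w_x)m .
\end{gather*}
We restrict this to two families of functions $u$. On each of them $\Delta(u,u_x)m\equiv0$, and $L_\Delta$ is a constant matrix $C$ times a scalar operator with leading coefficient $l$. For given $m,m_x,\dots$ we can choose $u,u_x$ so that $l\neq0$, and the leading term of $[L_\Delta,Z]$ gives $[C,z_0]=0$. We can also choose them so that $l=0$ and $l_x\neq0$. The next term then gives $d\,l_xz_0C=0$, so $C=0$.

The first family is $u=a(x)\nu$ with constant $\nu$. Here $Cw=\Delta(w,\nu)\nu$ and $l=a(a-a_{xx})$. So $\Delta(w,\nu)\nu=0$ for all $w,\nu$, which means that $\Delta(a,b)w$ is totally antisymmetric. The second family consists of the $u$ with values in a plane with orthonormal basis $\nu_1,\nu_2$. By total antisymmetry, $C=\Delta(\nu_1,\nu_2)$ and $l=\det(u,u_x)$, with $l_x=\det(m,u)$. Hence $\Delta=0$.
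\end{proof}

By dispersiveness the vectors $R(w,\nu)\nu$ span $\nu^\perp$ for some $\nu$. The orbit $G\nu$ is then open and closed in the unit sphere, so $G$ is transitive on the sphere and every $R_\nu$ is invertible on $\nu^\perp$. By the theorem of Montgomery, Samelson and Borel \cite[7.13]{Besse}, a compact connected subgroup of $SO(N)$ that is transitive on the sphere is conjugate in $O(N)$ to one of the following:
\begin{enumerate}
\item[(a)] $U(n)$, $SU(n)$ on $\C^n$, or $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$ on $\HH^n$, with $n\geq2$;
\item[(b)] $Spin(9)$ on $\R^{16}$;
\item[(c)] $SO(N)$, $G_2$ on $\R^7$, or $Spin(7)$ on $\R^8$.
\end{enumerate}

In each case every simple ideal of the Lie algebra of $G$, and its centre if present, occurs exactly once in the $G$-module $\Lambda^2\R^N\cong so(N)$. Indeed, the complement of $u(n)$ is $\Lambda^2\C^n$. The complement of $sp(n)+sp(1)$ consists of three copies of the irreducible $Sp(n)$-module of dimension $2n^2-n-1$. For $G_2$, $Spin(7)$ and $Spin(9)$ the complement is irreducible of dimension $7$, $7$ and $84$.

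By Lemma~\ref{L1} and Schur's lemma, \emph{$R$ is a linear combination of the orthogonal projections onto these ideals.} In particular
\begin{equation}\label{pair}
R(a,b)w\cdot w'=R(w,w')a\cdot b ,
\end{equation}
and $R_\nu$ is symmetric.

\subsection{The coefficients.}

The remaining constants are fixed by the following test, proved in appendix B. In a plane with orthonormal basis $\nu_1,\nu_2$ we write $a\times b=\det(a,b)$.

\begin{lemma}\label{L2}
Let $\Pi$ be a plane such that $R(\nu_1,\nu_2)\nu_2=c\nu_1$ and $R(\nu_1,\nu_2)\nu_1=-c\nu_2$. Then $c=1$ or $c=3$. Suppose in addition that a nonzero $v\in\Pi^\perp\otimes\C$ satisfies
\[
R(a,b)v=-ic\chi\,(a\times b)v,\qquad R(v,a)b=c'\big(a\cdot b-i\chi'\,a\times b\big)v\qquad(a,b\in\Pi)
\]
with real $c',\chi,\chi'$. Then
\[
\chi+\chi'=0\quad\text{if }c=1,\qquad 1+\chi^2+2\chi\chi'=\tfrac49c'\quad\text{if }c=3 .
\]
\end{lemma}

Note that $c$ and $c'$ are eigenvalues of $R_{\nu_1}$ on $\nu_1^\perp$, so they are nonzero.

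\emph{Case (a).} Here $\A=\C$ or $\HH$, and
\[
R(a,b)w=\alpha\big(\hp wba-\hp wab\big)+B(\im\hp ab)\,w,
\]
where the operator $B$ on $\im\A$ is diagonal in a basis of imaginary units. Let $\iota$ be one of them, with $B\iota=\beta\iota$. Take $\Pi$ spanned by $1,\iota$ in the first coordinate, and $v$ in the second coordinate with $\iota v=iv$. On $\Pi$ we have $\hp ab=a\cdot b-\iota\,a\times b$. So Lemma~\ref{L2} applies with
\[
c=2\alpha+\beta,\qquad c'=\alpha,\qquad\chi=\beta/c=1-2\alpha/c,\qquad\chi'=-1 .
\]
If $c=1$ it gives $\alpha=0$, which is impossible. If $c=3$ it gives $\frac49\alpha^2=\frac49\alpha$, so $\alpha=\beta=1$. This holds for every $\iota$, and therefore $R=\rho$.

\emph{Case (b).} Let $P_1,\dots,P_9$ be the symmetric anticommuting involutions of $\R^{16}$, and take $\nu$ with $P_9\nu=\nu$. Then $R_\nu w\cdot w=\alpha\sum_{i<j}(P_iP_j\nu\cdot w)^2$. The eight vectors $P_iP_9\nu$ are orthonormal. The other $28$ unit vectors $P_iP_j\nu$ lie in the complementary seven dimensional subspace of $\nu^\perp$, on which the stabilizer of $\nu$ acts irreducibly. So the eigenvalues of $R_\nu$ on $\nu^\perp$ are $\alpha$ and $4\alpha$.

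Let $w$ be a unit eigenvector for either eigenvalue $c$. Then $R_w\nu\cdot\nu=c$ is an extreme eigenvalue of $R_w$ on $w^\perp$, so $R_w\nu=c\nu$, and Lemma~\ref{L2} applies to the plane of $\nu,w$. Thus both $\alpha$ and $4\alpha$ belong to $\{1,3\}$, a contradiction.

\emph{Case (c).} The stabilizer of $\nu$ is irreducible on $\nu^\perp$, so $R_\nu$ is a scalar $c$ there. It follows that
\[
R(a,b)w=c\big((b\cdot w)a-(a\cdot w)b\big)+\Phi(a,b)w,
\]
where $\Phi(a,b)w\cdot w'$ is a $G$-invariant four-form. Lemma~\ref{L2} applies to every plane and to every eigenvector $v\in\Pi^\perp\otimes\C$ of $\Phi(\nu_1,\nu_2)$. If the eigenvalue is $-i\varphi$, then $c'=c$ and $\chi=\chi'=\varphi/c$.

If $c=1$, all $\varphi$ vanish. So $\Phi=0$ and $R$ is $\rho$ on $\R^N$.

If $c=3$, all $\varphi$ are $\pm1$. This excludes $G_2$, because a skew operator on the five dimensional space $\Pi^\perp$ has a kernel. It also excludes $SO(N)$ for $N\neq2,4$, which has no invariant four-form. Up to isometry three maps remain: one with $N=2$, one with $N=4$ (the two signs of the volume form differ by a reflection), and one multiple of the projection onto $spin(7)$ with $N=8$.

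By Theorem~\ref{T1}, the maps $\rho$ on $\C$, $\HH$ and $\OO$ must occur somewhere in our list. They have $\rho_\nu=3$ on $\nu^\perp$, while in all the earlier cases $R_\nu$ has the eigenvalue $1$. So they are the three remaining maps, and Theorem~\ref{T2} is proved.

\section{Conclusion}

Both 4CH systems have infinitely many local conservation laws, and the second one is bi-Hamiltonian. It belongs to a list consisting of three series, on $\R^n$, $\C^n$ and $\HH^n$, and one exceptional equation on $\OO$. Among the dispersive equations (\ref{gen}) this list is complete. In particular, the coefficient $3$ in (\ref{second}), with any four-form in place of $\epsilon$, allows nondegenerate conservation laws of arbitrarily high order only for $N=1,2,4,8$.

Theorem~\ref{T2} does not cover equations with a transported mode or with an indefinite form $\Gamma$. The multipeakon dynamics of the octonionic equation also remains to be studied.

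\section{Appendix A}

We prove the Jacobi identity for ${\cal H}=\lambda^2{\cal L}+\lambda^{-2}{\cal K}$. The idea is that (\ref{pencil}) presents $\cal H$ as a Dirac reduction of the Lie--Poisson operator $\nabla$. As is usual for nonlocal operators \cite{Dor,DK}, we write $\cal H$ as a ratio ${\cal A}{\cal B}^{-1}$ of differential operators and test the identity on covectors $\gamma={\cal B}\psi$.

The formulas of subsection 3.1 express $X$ through $\gamma$ by a Laurent polynomial in $\lambda$ whose coefficients are rational pseudodifferential operators. Let $\cal B$ be a common right denominator of these, independent of $\lambda$. For $\gamma={\cal B}\psi$ we get a differential expression $X_\psi$ with
\[
\nabla X_\psi=\xi_+({\cal A}\psi),\qquad(X_\psi,\xi_+(a))={\cal B}\psi\cdot a,\qquad{\cal A}={\cal H}{\cal B}.
\]
Take compactly supported $\psi_1,\psi_2,\psi_3$, and put $\gamma_i={\cal B}\psi_i$ and $W_i=X_{\psi_i}$. Then $\int\gamma_1\cdot{\cal H}\gamma_2\,dx=\int(W_1,\nabla W_2)\,dx$, so $\cal H$ is skew.

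Let a prime denote the derivative with respect to $m$ in a direction $v$, with $\psi_i$ fixed. We have $\xi_+({\cal A}'\psi_2)=\nabla W_2'-\lambda[\xi_+(v),W_2]$ and $(W_2',\xi_+(a))={\cal B}'\psi_2\cdot a$. Hence
\[
\int\gamma_1\cdot{\cal H}'\gamma_2\,dx=\int\big({\cal B}\psi_1\cdot{\cal A}'\psi_2+{\cal A}\psi_1\cdot{\cal B}'\psi_2\big)dx=\lambda\int(\xi_+(v),[W_1,W_2])\,dx,
\]
since the two terms with $W_2'$ add up to $\partial(W_1,W_2')$. For $v={\cal H}\gamma_3$ we have $\xi_+(v)=\nabla W_3$, and the cyclic sum is
\[
\lambda\int\partial\,(W_3,[W_1,W_2])\,dx=0 .
\]
The coefficients of $\lambda^4$, $\lambda^{-4}$ and $\lambda^0$ in the Jacobi identity for $\cal H$ are the Jacobi identities for $\cal L$ and $\cal K$ and their compatibility condition.

\section{Appendix B}

We prove Lemma~\ref{L2} by restricting (\ref{rec}) to slowly varying $u$ with values in $\Pi$.

\emph{Reciprocal variables.} Identify $\Pi$ with $\C$, so that $R(a,b)$ acts on it as $-ic\,a\times b$. Equation (\ref{gen}) preserves $\Pi$. As in the scalar case \cite{HW}, put
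\[
m=p^{3/2}e^{i\theta},\qquad\partial_y=p^{-1}\partial_x,\qquad\partial_\tau=\partial_t+\Gamma\partial_x .
\]
The equation becomes $p_\tau=-\Gamma_xp$, $\theta_\tau=-c\,u\times u_x$, and $\partial_y$ commutes with $\partial_\tau$. Let
\[
J=\theta_y,\qquad T=p^{-3/2}\big((p^{-1/2})_{xx}-p^{-1/2}\big),\qquad E=T+J^2/c,\qquad D_\chi=\partial_y+i\chi J .
\]
Write $u=p^{-1/2}e^{i\theta}\hat u$, $\hat u=A+iB$ and $D_1\hat u=A_1+iB_1$. We have $(\partial_x^2-1)\circ p^{-1/2}=p^{3/2}(\partial_y^2+T)$ and $T_\tau=\frac12p^{-2}(\Gamma_{xxx}-4\Gamma_x)=-3A_y+2JB$. Therefore
\begin{equation}\label{red}
(D_1^2+T)\hat u=-1,\qquad E_\tau=-3A_y,\qquad J_\tau=-cB .
\end{equation}

\emph{Two blocks.} By (\ref{pair}), the family of operators $R(a,b)$ and $w\mapsto R(w,a)b$, with $a,b\in\Pi$, is closed under transposition. It preserves $\Pi$ and $\C v$. Hence $L$ commutes with the orthogonal projections onto these spaces, and the corresponding diagonal blocks of $Z$ satisfy (\ref{rec}) separately.

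Conjugate the blocks by $p^{3/2}e^{i\theta}$ and $p^{3/2}e^{i\chi\theta}$ respectively. This removes the first line of (\ref{lin}) and gives
\begin{equation}\label{rec2}
\hat Z_\tau=[\hat L,\hat Z]+O(\partial_y^{d-11}),
\end{equation}
where on $\Pi$ and on $\C v$ respectively
\begin{align*}
\hat L\mu&=-(3\partial_y+2iJ)(\hat u\cdot w)-ic(w\times D_1\hat u+\hat u\times D_1w),&w&=-(D_1^2+T)^{-1}\mu,\\
\hat L\mu&=c'(A_1+i\chi'B_1)w-c'(A+i\chi'B)D_\chi w,&w&=-(D_\chi^2+T)^{-1}\mu .
\end{align*}

The coefficients of $\hat Z$ are functions of $\theta,p,p_y$ and of $T,J$ and their $y$-derivatives. The right side of (\ref{rec2}) is affine in $(u,u_x)$, and so are the $\tau$-derivatives of $T,J,T_y,J_y,\dots$. The quadratic parts of $\theta_\tau,p_\tau,p_{y\tau}$ span the three independent forms $u\times u_x$, $u\cdot u_x$ and $|u|^2+|u_x|^2$. So the coefficients of $\hat Z$ constrained by (\ref{rec2}) do not depend on $\theta,p,p_y$.

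\emph{Dispersion relations.} System (\ref{red}) has the constant solutions $B=0$, $T=J^2-1/A$. At such a solution let $L^0,Z^0$ be the symbols of $\hat L,\hat Z$, with $\partial_y$ replaced by $k$. We use an eigenvalue of $L^0$ of the form
\begin{equation}\label{omega}
\omega=c'A\big(k^{-1}+\beta Jk^{-2}+(A^{-1}+\varepsilon J^2)k^{-3}+\dots\big).
\end{equation}
On $\C v$ it is
\begin{equation}\label{br1}
\omega=c'A\,\frac{k+i(\chi-\chi')J}{(k+i\chi J)^2+T},\qquad\beta=-i(\chi+\chi'),\quad\varepsilon=-(1+\chi^2+2\chi\chi').
\end{equation}
On $\Pi$, in the real basis $1,i$,
\[
L^0=A\begin{pmatrix}3k&0\\2(c+1)J&ck\end{pmatrix}\begin{pmatrix}k^2-A^{-1}&-2Jk\\2Jk&k^2-A^{-1}\end{pmatrix}^{-1}.
\]
We use this block only when $c\neq3$. It is then diagonalized by a matrix series $1+O(k^{-1})$. With $Y=Ak/\omega$ its characteristic equation is
\[
(k^2-A^{-1}-3Y)(k^2-A^{-1}-cY)+4J^2\big(k^2-(c+1)Y\big)=0 .
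\]
The second root is $cY=k^2-A^{-1}-4J^2/(c-3)+O(k^{-2})$. It has the form (\ref{omega}) with $c$ in the role of $c'$ and
\begin{equation}\label{br2}
\beta=0,\qquad\varepsilon=\frac4{c-3}.
\end{equation}

By (\ref{rec2}), $Z^0$ commutes with $L^0$, so it is diagonal in the same basis up to $O(k^{d-10})$. Remainders of this size do not affect the terms used below, and we omit them. Let $z$ be the eigenvalue of $Z^0$ that corresponds to $\omega$. Its coefficient at $k^d$ is a diagonal entry of $z_0$, in the rotating frame. We may assume that this entry is nonzero near a chosen constant solution. Indeed, $Z$ may be replaced by a power of $Z$, and the identity matrix is a linear combination of positive powers of $z_0$.

\emph{Long waves.} Let $A$ and $J$ be affine functions of $y$ with slopes of order $\delta$, and put $T=J^2-1/A$ and $B=(JA^2)_y$. Modulo $\delta^2$, this solves the first equation of (\ref{red}), the $\tau$-derivatives of $T_y,J_y,\dots$ vanish, and
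\begin{equation}\label{hydro}
E_\tau=-3A_y,\qquad J_\tau=-c(JA^2)_y,\qquad E=\frac{c+1}cJ^2-\frac1A .
\end{equation}
The terms of order $\delta$ in (\ref{rec2}) give $Z^0_\tau=L^0_kZ^0_y-Z^0_kL^0_y$, up to commutators with $L^0$ and $Z^0$. Take a diagonal entry in the common eigenbasis. The commutators drop out. The derivatives of the basis contribute equally to the two products and cancel. Thus
\[
z_\tau=\omega_kz_y-z_k\omega_y
\]
holds by virtue of (\ref{hydro}), for arbitrary $A_y$ and $J_y$.

A function of $A,J$ whose $\tau$-derivative vanishes under (\ref{hydro}) is constant. So the leading coefficient of $z$ is a constant, which we scale to $1$. Solve $z=\zeta^d$ for $k=\zeta+k_0+k_1\zeta^{-1}+\dots$. At fixed $\zeta$ the last equation becomes
\[
k_\tau=\partial_y\,\omega(k).
\]
Its first terms give $k_{0,\tau}=0$ and $k_{1,\tau}=c'A_y$. After a change of the parameter $\zeta$ we have $k_0=0$ and $k_1=-c'E/3$. The next two terms are
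\begin{equation}\label{flux}
k_{2,\tau}=c'\beta\,(AJ)_y,\qquad k_{3,\tau}=c'\Big(\varepsilon+\frac{c'(c+1)}{3c}\Big)(AJ^2)_y .
\end{equation}

Suppose that $F(E,J)_\tau=(AJ^l)_y$ with $l=1$ or $2$. Comparing the coefficients of $J_y$ and $A_y$, we find
\[
F_J=-\frac{lJ^{l-1}}{cA},\qquad F_E=\frac{2l-1}3J^l .
\]
Since $\partial(1/A)/\partial E=-1$, the mixed derivatives agree only if $c=3/(2l-1)$. So (\ref{flux}) requires
\begin{equation}\label{cond}
(c-3)\beta=0,\qquad(c-1)\Big(\varepsilon+\frac{c'(c+1)}{3c}\Big)=0 .
\end{equation}

If $c\neq3$, substitution of (\ref{br2}) and $c'=c$ into (\ref{cond}) gives $(c-1)(c^2-2c+9)=0$. Since $c$ is real, $c=1$. Substitution of (\ref{br1}) gives the other two assertions of Lemma~\ref{L2}.

\end{document}
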